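\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\SF}{\texttt{Shorten\&Flip}}

\title{The Flip Diameter of Rectangulations by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ackerman et al.\ proved that any two rectangulations of the same $n$ points are connected by $O(n\log n)$ \emph{flip} and \emph{rotate} operations. We derive this theorem from the pigeonhole principle and a harmonic sum, with the explicit bound $4n\ln n+2n$. We also give short proofs that some point sets require $\Omega(n\log n)$ operations, and that $6n$ operations suffice for diagonal point sets. The proof of the general upper bound carries over to convex subdivisions in general position.
\end{abstract}

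\section{Introduction}

Partitions of a rectangle into smaller rectangles arise in circuit layout, in cartography, and in enumerative combinatorics. This paper concerns partitions whose walls pass through prescribed points.

Let $P$ be a set of $n\geq 1$ points inside an axis-parallel rectangle $R$. We assume that $P$ is \emph{noncorectilinear}: no horizontal or vertical line contains two of its points. A \emph{rectangulation} of $P$ consists of $n$ noncrossing axis-parallel segments, one through each point of $P$, that divide $R$ into rectangular \emph{faces}. No two of the segments are collinear. Hence parallel segments are disjoint, and every endpoint of a segment lies on the boundary $\partial R$ or in the relative interior of a perpendicular segment, never at a point of $P$.

Ackerman, Barequet, and Pinter~\cite{ABP06} introduced two reversible operations on rectangulations (see Figure~\ref{fig:sf}). In both definitions, $s$ is the segment through a point $p\in P$.

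\begin{definition}[Flip]
If no other segment ends on $s$, then a \emph{flip} replaces $s$ by the perpendicular segment through $p$, which runs in both directions up to the first segment or side of $R$ that it meets.
\end{definition}

\begin{definition}[Rotate]
Let $a$ be an endpoint of $s$. Suppose that a segment $t$ ends at a point $c$ between $a$ and $p$, and that no segment ends between $a$ and $c$. A \emph{rotation at $c$} deletes $ac$ from $s$ and prolongs $t$ through $c$ up to the next segment or side of $R$.
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.55]
\foreach \x in {0,6,12,18}{
  \draw (\x,0) rectangle (\x+4,4);
  \fill (\x+1,3) circle (4pt);
  \fill (\x+2,2) circle (4pt);
  \fill (\x+3,1) circle (4pt);
}
\foreach \x in {4.5,10.5,16.5}{\draw[->] (\x,2)--(\x+1,2);}
\draw (1,2)--(1,4) (3,0)--(3,2) (7,0)--(7,4) (9,0)--(9,2);
\draw (13,0)--(13,4) (15,0)--(15,4) (19,0)--(19,4) (21,0)--(21,4);
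\draw[very thick] (0,2)--(4,2) (7,2)--(10,2) (13,2)--(15,2) (20,0)--(20,4);
\end{tikzpicture}
\caption{Two rotations and a flip make the bold segment vertical.}
\label{fig:sf}
\end{figure}

Let $G(P)$ be the graph on the rectangulations of $P$ in which two rectangulations are adjacent when they differ by one operation. Its diameter is the \emph{flip diameter} of $P$. Throughout, $\log$ denotes the binary logarithm.

\subsection*{Results}

The main theorem of Ackerman, Allen, Barequet, L\"offler, Mermelstein, Souvaine, and T\'oth~\cite{AAB16} states that the flip diameter of every noncorectilinear $n$-point set is $O(n\log n)$. We prove it by always flipping the horizontal segment on which the fewest other segments end (Section~\ref{sec:upper}). That section is complete in itself.

We then revisit three companion results of~\cite{AAB16}. A single integral gives the matching lower bound (Section~\ref{sec:lower}). A single sweep gives the linear bound for diagonal point sets, and improves it from $11n$ to $6n$ (Section~\ref{sec:diagonal}). Finally, the argument of Section~\ref{sec:upper} applies to convex subdivisions in general position (Section~\ref{sec:convex}).

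\subsection*{Related work}

The proof of the upper bound in~\cite{AAB16} has $O(\log n)$ rounds. Each round forms the bar visibility graph of the horizontal segments and uses its planarity to find a large independent set, by the four color theorem (five colors would also do). The segments in this set are then flipped, and the cost is controlled by the invariant that they remain independent while the rectangulation changes. We know of no other published proof for arbitrary pairs of rectangulations. From that proof we keep the all-vertical target and the subroutine \SF{}. The visibility graph, the coloring, and the invariant are not needed. Summing a sequence of averages to a harmonic number is a standard device, familiar from greedy set cover~\cite{Lov75}. The number of junctions on a segment has also been used for counting rectangulations; see~\cite{AP24}.

The lower bound in~\cite{AAB16} uses the bit-reversal point set, and tracks how far each of $\frac12 n\log n$ boxes is covered by vertical segments. Kozma and Saranurak~\cite{KS16} showed, in a slightly different model, that flipping between the all-vertical and the all-horizontal rectangulation is equivalent to serving a sequence of searches in a binary search tree. They deduced the lower bound from known lower bounds for search trees. We use essentially the point set of~\cite{AAB16}, but only through the known fact that its empty rectangles are small~\cite{DJ13}. Our potential is of entropy type, like the one in Floyd's lower bound for matrix transposition~\cite{Flo72}.

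For the relation between flips on diagonal point sets and Baxter permutations, see Cardinal, Sacrist\'an, and Silveira~\cite{CSS18}.

\section{An Upper Bound by Averaging}
\label{sec:upper}

This section proves the main theorem in the following explicit form.

\begin{theorem}\label{thm:upper}
Every noncorectilinear set of $n$ points has flip diameter at most $4n\ln n+2n$.
\end{theorem}

The \emph{load} of a segment is the number of other segments that end on it. We use the following subroutine from~\cite{AAB16}, illustrated in Figure~\ref{fig:sf}.

\begin{quote}
\SF$(s)$. Let $p$ be the point of $P$ on $s$. As long as other segments end on $s$, rotate at such an endpoint farthest from $p$. Then flip $s$.
\end{quote}

Each rotation is permitted by the choice of the endpoint. It lowers the load of $s$ by one, because the prolonged segment no longer ends on $s$. Thus a segment of load $d$ changes its orientation in $d+1$ operations, and all other segments keep theirs.

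\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider a rectangulation with $h\geq1$ horizontal segments. Its vertical segments have $2(n-h)$ endpoints, each of which lies on at most one horizontal segment. So some horizontal segment has load at most $2(n-h)/h$. Applying \SF{} to it takes at most $2n/h-1$ operations and leaves $h-1$ horizontal segments. By repeating this step, we reach the unique all-vertical rectangulation after at most
\[
\sum_{h=1}^{n}\Bigl(\frac{2n}{h}-1\Bigr)\leq 2n(\ln n+1)-n=2n\ln n+n
\]
operations. Any two rectangulations are joined through the all-vertical one by a path of at most twice this length.
\end{proof}

\paragraph{Remark.}
A call to \SF{} may greatly increase the loads of nearby horizontal segments. The independent sets in~\cite{AAB16} protect the segments chosen for the current round from such increases. Here the increases are harmless, since each segment is chosen only when it is about to be flipped, and the bound on the total load holds in every rectangulation.

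\section{A Lower Bound from the Heights of the Faces}
\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is tight up to a constant factor. For a positive integer $m=\sum_{i\geq0}b_i2^i$ with binary digits $b_i$, let $\varphi(m)=\sum_{i\geq0}b_i2^{-i-1}$. Consider the noncorectilinear van der Corput set
\[
P_n=\{(m,\varphi(m)):1\leq m\leq n\}
\qquad\text{in}\qquad R=[0,n+1]\times[0,1].
\]
The first lemma is the standard estimate for its empty rectangles (see~\cite{DJ13}). We include the proof for completeness.

\begin{lemma}\label{lem:area}
Every face of a rectangulation of $P_n$ has area at most $4$.
\end{lemma}

\begin{proof}
The width $w$ of a face is an integer, and the claim is clear if $w=1$. Otherwise choose $j\geq0$ with $2^j<w\leq2^{j+1}$. The open $x$-range of the face contains $2^j$ consecutive integers $m$. Their last $j$ binary digits take all possible values, so every interval $[t2^{-j},(t+1)2^{-j})$ with $t=0,\dots,2^j-1$ contains one of the corresponding numbers $\varphi(m)$. The face has no point of $P_n$ in its interior, so its open $y$-range contains none of these intervals. Hence its height is at most $2^{1-j}$, and its area is at most $4$.
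\end{proof}

Let $r$ be a rectangulation of $P_n$. For a point $z$ in the interior of a face, let $\ell_r(z)$ be the height of that face. Equivalently, $\ell_r(z)$ is the distance between the horizontal segments, or sides of $R$, directly above and below $z$. Define
\[
\Phi(r)=\int_R\log\ell_r(z)\,dz .
\]

\begin{lemma}\label{lem:step}
An operation increases $\Phi$ by at most $8$.
\end{lemma}

\begin{proof}
An operation that creates or prolongs a horizontal segment does not increase $\ell_r$ anywhere. Any other operation changes the horizontal segments only by deleting a piece $e$ whose relative interior contains no endpoint. Then a single face borders $e$ from above and a single face borders it from below. Let $\alpha$ and $\beta$ be their heights, and let $w$ be the length of $e$. By Lemma~\ref{lem:area}, $w\alpha\leq4$ and $w\beta\leq4$.

The function $\ell_r$ changes only in the parts of these two faces directly above and below $e$, where it becomes $\alpha+\beta$. By the concavity of the logarithm, the increase in $\Phi$ is
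\[
w\alpha\log\frac{\alpha+\beta}{\alpha}+w\beta\log\frac{\alpha+\beta}{\beta}
\leq w(\alpha+\beta)\log2\leq8 . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
For every $n\geq1$, the flip diameter of $P_n$ is at least $\frac{n+1}{8}\log\frac{n+1}{4}$.
\end{theorem}

\begin{proof}
In the all-vertical rectangulation every face has height $1$, so $\Phi=0$. In the all-horizontal one every face has width $n+1$, and hence height at most $4/(n+1)$ by Lemma~\ref{lem:area}. There $\Phi\leq-(n+1)\log\frac{n+1}{4}$, and Lemma~\ref{lem:step} gives the claim.
\end{proof}

\section{A Linear Bound for Diagonal Point Sets}
\label{sec:diagonal}

A point set is \emph{diagonal} if its points appear in the same order by $x$-coordinate and by $y$-coordinate. For such sets we replace the four phases of~\cite{AAB16} by one sweep. The sweep is modeled on the first phase of the procedure given there for convex subdivisions of collinear points.

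\begin{theorem}\label{thm:diagonal}
The flip diameter of a diagonal set of $n$ points is at least $n$ and at most $6n$.
\end{theorem}

\begin{proof}
Passing from the all-horizontal to the all-vertical rectangulation takes at least $n$ flips, which gives the lower bound.

For the upper bound, number the points $p_1,\dots,p_n$ from left to right, and let $s_i$ be the segment through $p_i$. Call its left or lower endpoint its \emph{tail}, and the other endpoint its \emph{head}. If $s_i$ and $s_j$ are perpendicular and $i<j$, their lines meet on the head side of $p_i$ and on the tail side of $p_j$. So a tail can lie only on $\partial R$ or on an earlier segment, and a head only on $\partial R$ or on a later segment.

Fix one of the two ways to assign alternating orientations to $s_1,\dots,s_n$. Call a rectangulation \emph{$i$-good} if $s_1,\dots,s_i$ have their assigned orientations and their tails lie on $\partial R$. In that case, for each $k<i$, the segment $s_{k+1}$ blocks $s_k$, so the head of $s_k$ lies on $s_{k+1}$. Consequently there is only one $n$-good rectangulation, and
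\begin{equation}\label{eq:sep}
\text{in an $i$-good rectangulation, $s_k$ and $s_j$ are disjoint whenever $k<i<j$.}
\end{equation}
Starting from any rectangulation, perform the following round for $i=1,\dots,n$.
\begin{quote}
(a) If $s_i$ does not have its assigned orientation, call \SF$(s_i)$.\\
(b) If $i>1$, rotate at each tail that lies on $s_{i-1}$, starting farthest from $p_{i-1}$.
\end{quote}

Suppose that round $i$ starts with an $(i-1)$-good rectangulation. If step~(a) applies, then $s_i$ touches no earlier segment, by~\eqref{eq:sep} and because it is parallel to $s_{i-1}$ when $i>1$. Hence every rotation in the round shortens a segment at its head and prolongs some $s_j$ with $j\geq i$ at its tail. The rectangulation therefore stays $(i-1)$-good. By~\eqref{eq:sep}, a tail moved in step~(a) stops on $s_{i-1}$ or on $\partial R$, and a tail moved in step~(b) stops on $\partial R$. At the end of the round the tail of $s_i$ lies on no earlier segment, so the rectangulation is $i$-good.

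Charge each rotation to the segment that it prolongs. Once a tail starts to move, it reaches $\partial R$ within two rotations, and it stays there unless its segment is flipped. A segment is flipped at most once, and is prolonged at most once afterwards. So if $f$ segments start with the wrong orientation, the sweep uses at most $2n+f$ rotations and $f$ flips.

Now take two rectangulations. Each of their $2n$ segments has the wrong orientation in exactly one of the two assignments, so for one assignment the two values of $f$ sum to at most $n$. The two sweeps then reach the same rectangulation with at most $4n+2n=6n$ operations in total.
\end{proof}

\section{Extension to Convex Subdivisions}
\label{sec:convex}

Following~\cite{AAB16}, a \emph{convex subdivision} of an $n$-point set $P$ divides the plane into convex faces by $n$ noncrossing segments, which may be unbounded. There is one segment through each point of $P$, no segment contains a second point of $P$, and no three segments meet. Rotations are defined as before, and a flip may give the new segment any direction.

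A prolonged segment could run exactly into a junction or into a point of $P$, and the result would then violate this definition. We exclude such coincidences, which are not discussed in~\cite{AAB16}, by an additional hypothesis. A subdivision is in \emph{general position} if none of its supporting lines contains two points of $P$ and no three of these lines are concurrent.

\begin{theorem}\label{thm:convex}
Any two convex subdivisions of $P$ in general position are connected by at most $4n\ln n+6n$ operations.
\end{theorem}

\begin{proof}
Let $Q$ consist of $P$ and all intersection points of two supporting lines of the same subdivision. Choose coordinates so that no supporting line is vertical and no vertical line contains two points of $Q$. Take either subdivision, and consider its $n$ supporting lines together with the $n$ vertical lines through $P$. No three of these lines are concurrent, and each contains just one point of $P$. All segments will stay on these lines, so no coincidence occurs. In particular, \SF{} makes a segment of load $d$ vertical in $d+1$ operations, as in Section~\ref{sec:upper}.

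The loads of all segments sum to at most $2n$. So when $h\geq1$ segments are nonvertical, one of them has load at most $2n/h$, and we make it vertical. After at most $\sum_{h=1}^n(2n/h+1)\leq2n\ln n+3n$ operations we obtain the $n$ vertical lines through $P$. The same holds for the other subdivision.
\end{proof}

\section{Conclusions}

The $O(n\log n)$ bound on the flip diameter rests on two facts: a segment can be turned at a cost of its load plus one, and the loads sum to at most $2n$. The matching lower bound needs only a point set without large empty rectangles.

By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the largest flip diameter of $n$ points lies between $(\frac18-o(1))\,n\log n$ and $(4\ln2+o(1))\,n\log n$. It would be interesting to narrow this gap. Our potential relies on axis-parallel faces, so it does not answer the question raised in~\cite{AAB16} of whether convex subdivisions can also require $\Omega(n\log n)$ operations.

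\end{document}
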